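\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\newtheorem{example}[remark]{Example}

\title{Stability of Stationary Rotations of a Free Rigid Body\\
with Arbitrary Moments in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine which stationary rotations of a free rigid body in $\fR^n$ are
Lyapunov stable, for every $n$ and every positive definite mass tensor.
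Earlier criteria in general dimension require the moments of the body to be
distinct. The answer is a list of explicit conditions on pairs of rotation
planes and fixed axes, and it includes all boundary cases. We also prove that
a stationary rotation is spectrally stable if and only if the square of its
angular velocity is nonlinearly stable up to symmetries of the body. When
spectral stability holds and Lyapunov stability fails, the cause is either a
slow \textit{drift} of the rotation planes or a \textit{precession}.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $V$ be a Euclidean space of dimension $n$ and $J$ a positive definite
symmetric map on $V$, the \emph{mass tensor} of a rigid body. We call its
eigenvalues the \emph{moments}. The angular velocity $\Omega\in\so(V)$ and the
angular momentum $M\in\so(V)$ of the freely moving body satisfy Euler's
equation
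\begin{equation}\label{eq:euler}
\dot M=[M,\Omega]=[J,\Omega^2],\qquad M=\Lambda\Omega:=J\Omega+\Omega J .
\end{equation}
Its equilibria are the \emph{stationary rotations}. The \emph{symmetry group}
$K=\{k\in O(V)\mid kJ=Jk\}$ acts on solutions by conjugation. We solve two
problems, with no restriction on $n$ or on the multiplicities of the moments:
\begin{itemize}\itemsep 0pt
\item[i)] List the stationary rotations that are Lyapunov stable;
\item[ii)] Decide which are spectrally stable, and what this implies for the
nonlinear equation.
\end{itemize}

\subsection*{Setting and Motivation}
In dimension three the solution of problem i) is a classical theorem of
mechanics. Low dimensions already show three different ways in which a
rotation can be unstable.

\begin{example}{\rm\label{ex:euler}
Let $n=3$ and let the moments $a,b,c$ be distinct. A rotation in the plane of
the axes with moments $a<b$ is stable if $c$ lies outside $[a,b]$. If $a<c<b$,
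the linearization has a positive eigenvalue. This is the intermediate axis
theorem.\hfill$\rhd$}
\end{example}

\begin{example}{\rm\label{ex:top}
Now take $c=a$, so that the body is a symmetric top. All eigenvalues of the
linearization vanish. An arbitrarily small spin about the axis of symmetry
makes $M$ precess around a circle of stationary rotations. The circle is
stable, but its points are not.\hfill$\rhd$}
\end{example}

\begin{example}{\rm\label{ex:iso}
Let $n=4$ and consider the orthogonal complex structures
\begin{equation}\label{eq:sphere}
I=\begin{pmatrix}0&x_1&x_2&x_3\\-x_1&0&x_3&-x_2\\-x_2&-x_3&0&x_1\\
-x_3&x_2&-x_1&0\end{pmatrix},\qquad x_1^2+x_2^2+x_3^2=1 .
\end{equation}
Since $I^2=-1$, the rotation $\Omega=\omega I$ is stationary for every body.
We shall see that nearby solutions can drift slowly over this sphere, even
when the body has no continuous symmetry.\hfill$\rhd$}
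\end{example}

Equation (\ref{eq:euler}) goes back to Frahm \cite{fra}. Arnol'd \cite{arn}
placed it in the setting of geodesic flows on Lie groups and gave an energy
criterion for stability. Manakov \cite{man} found its Lax representation with
a spectral parameter. Stability was studied for $n=4$ by Feh\'er \& Marshall
\cite{fm} and Birtea et al.\ \cite{bcrt}, for $n=5$ by Ca\c{s}u \cite{cas},
and for even $n$ by Spiegler \cite{spi}, who used the energy-Casimir method.

The closest earlier work is that of Izosimov, which treats bodies with
distinct moments in all dimensions. In \cite{iz1} he classified their
stationary rotations, dividing them into \emph{regular} and \emph{exotic}
ones. In \cite{iz2} he proved that exotic rotations are unstable and expressed
the stability of regular ones through the intersections of a system of
parabolas. In \cite{iz3} he derived stability from the reality of the singular
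points of Manakov's spectral curve.

When moments coincide, this curve has multiple points at infinity and may have
multiple components, and there are additional first integrals which in general
do not commute. The integrability of such bodies was established by
Dragovi\'c et al.\ \cite{dgj}. To our knowledge their stability problem has
remained open in general dimension.

\subsection*{Main Results}
A stationary rotation is regular if it splits into \emph{blocks}, each a fixed
principal axis or a rotating plane spanned by two principal axes. A plane is
\emph{round} if its two moments agree and \emph{oval} otherwise. The moments
of a block span an interval, possibly a single point. Theorem \ref{the:stab}
answers problem i), and in words it says the following.

\medskip\noindent\textbf{Stability Theorem}\\
\emph{A stationary rotation is Lyapunov stable if and only if it is regular
and three conditions hold. No two intervals cross. If one interval lies
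properly inside another, the ratio of the inner to the outer frequency is at
least an explicit threshold. No oval plane shares a moment with another oval
plane or with a fixed axis.}\medskip

For distinct moments the third condition is empty, and the theorem is then an
explicit form of Izosimov's results. Theorem \ref{the:lin} answers problem
ii).

\medskip\noindent\textbf{Linearization Theorem}\\
\emph{A stationary rotation, regular or exotic, is spectrally stable if and
only if along all nearby solutions the tensor $\Omega^2$ stays close to its
stationary value, up to symmetries of the body. This happens exactly when the
spectral curves of different frequencies meet only in real points.}\medskip

Thus a spectrally stable rotation keeps its frequencies, and up to symmetry
the subspaces which carry them, even if it is Lyapunov unstable. This
statement appears to be new for distinct moments too.

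Both theorems rest on the Splitting Lemma \ref{lem:split}, which turns a
factorization of the spectral curve into a decomposition of $V$ regardless of
multiplicities. Instability comes from three explicit constructions, one for
each of the examples above.

\subsection*{Organization}
Section \ref{sec:basic} recalls the normal forms of stationary rotations and
the first integrals. Section \ref{sec:tools} describes level sets of these
integrals and the three mechanisms of instability. The theorems are stated
precisely and proved in Section \ref{sec:main}. Section \ref{sec:gens}
discusses extensions, and Appendix \ref{sec:app} contains a computation with
two conics.

\section{Stationary Rotations and First Integrals}\label{sec:basic}
On $\so(V)$ we use the inner product $\ip XY=\tr(X^TY)$, for which $\Lambda$
is symmetric and positive definite. If $M'$ is a momentum, then $\Omega'$
always denotes $\Lambda^{-1}M'$. The complexification $V^\fC$ carries the
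Hermitian product $(u,v)$, linear in $u$.

\subsection{Normal Forms}\label{sec:nf}
By (\ref{eq:euler}), $M$ is stationary if and only if $\Omega^2$ commutes with
$J$. In that case
\[
V=\bigoplus_{\omega\ge0}V_\omega,\qquad V_\omega=\ker(\Omega^2+\omega^2),
\]
is an orthogonal sum of subspaces invariant under $J$ and $\Omega$. The
numbers $\omega$ with $V_\omega\neq0$ are the \emph{frequencies}. For
$\omega>0$ the restriction of $\Omega/\omega$ to $V_\omega$ is an orthogonal
complex structure $I_\omega$. The following terms are adapted from \cite{iz1}.

\begin{definition}
A stationary rotation is \emph{regular} if $V$ is an orthogonal sum of
subspaces of dimension at most two which are invariant under $J$ and $\Omega$.
Otherwise it is \emph{exotic}.
\end{definition}

A regular rotation is therefore a sum of the blocks in Table \ref{tab:blocks}.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.7}
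\begin{array}{|l|c|c|c|c|}\hline
\mbox{block}&\mbox{type}&J&\Omega&\chi(z,\mu)\\\hline
\mbox{axis}&(a,a;0)&a&0&\mu-za^2\\
\mbox{round}&(a,a;\omega)&{\rm diag}(a,a)&
\left(\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right)&
(\mu-za^2)^2-m^2\\
\mbox{oval}&(a,b;\omega),\ a<b&{\rm diag}(a,b)&
\left(\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right)&
(\mu-za^2)(\mu-zb^2)-m^2\\\hline
\end{array}
\]
\caption{\textit{The blocks of a regular rotation. For planes $\omega>0$. A
block of type $(a,b;\omega)$ has momentum $m=(a+b)\omega$. The polynomial
$\chi$ is defined in Section \ref{sec:int}.}\label{tab:blocks}}
\end{table}

\begin{lemma}\label{lem:exotic}
Put $B=J^{-1}$. If $M$ is exotic, then $[I_\omega BI_\omega,B]\neq0$ on
$V_\omega$ for some $\omega>0$.
\end{lemma}
\textbf{Proof.} Let $I=I_\omega$ and suppose that the symmetric maps $IBI$ and
$B$ commute on $V_\omega$. Take a common eigenvector $e$. From $IBIe=\lambda
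e$ we get $B(Ie)=-\lambda Ie$, so $e$ and $Ie$ span a plane invariant under
$J$ and $I$. Its orthogonal complement is invariant as well, and by induction
$V_\omega$ is a sum of such planes. The space $V_0$ is always a sum of axes.
Hence $M$ is regular if all the commutators vanish.\hfill$\Box$

\begin{remark}{\rm\label{rem:sub}
If $W\subset V$ is $J$-invariant, then the direct sum of solutions of
(\ref{eq:euler}) on $W$ and on $W^\perp$ is a solution on $V$. To perturb a
stationary rotation which preserves $W$ we may therefore work in $W$ and leave
the rest unchanged.\hfill$\rhd$}
\end{remark}

We need four notions of stability. Write $K\cdot X=\{kXk^{-1}\mid k\in K\}$,
which is a compact set.

\begin{definition}
A stationary rotation $M$ is \emph{Lyapunov stable}, \emph{orbitally stable}
or \emph{weakly stable} if, for every $\varepsilon>0$, all solutions $M'(t)$
with $M'(0)$ sufficiently close to $M$ satisfy, respectively,
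\[
|M'(t)-M|<\varepsilon,\qquad
{\rm dist}(M'(t),K\cdot M)<\varepsilon,\qquad
{\rm dist}(\Omega'(t)^2,K\cdot\Omega^2)<\varepsilon
\]
for all $t\ge0$. It is \emph{spectrally stable} if the linearization
$\mathcal L$ of (\ref{eq:euler}) at $M$ has no eigenvalue with positive real
part.
\end{definition}

Lyapunov stability implies orbital stability, which implies weak stability.

\subsection{First Integrals}\label{sec:int}
For $M\in\so(V)$ and $z\in\fC$ define maps on $V^\fC$ by
\[
H(z)=zJ^2+iM,\qquad N(z)=zJ+i\Omega .
\]
They are Hermitian for real $z$. Using $M=J\Omega+\Omega J$ one finds
\begin{equation}\label{eq:lax}
[N(z),H(z)]=[M,\Omega],\qquad N(z)^2=zH(z)-\Omega^2 .
\end{equation}
The first identity gives Manakov's equation $\dot H=i[N,H]$, see \cite{man}.
Hence
\[
\chi_M(z,\mu)=\det(\mu-H(z))
\]
is constant along solutions. This polynomial is real and monic in $\mu$, and
transposition shows that $\chi_M(-z,-\mu)=(-1)^n\chi_M(z,\mu)$. Its
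homogeneous part of degree $n$ is $\det(\mu-zJ^2)$. We call a zero $(z,\mu)$
\emph{non-real} if $z\notin\fR$. At all other zeros both $z$ and $\mu$ are
real.

Let $\Pi_a$ be the orthogonal projection onto $\ker(J-a)$. Since
$\Pi_a[J,\Omega^2]\Pi_a=0$, the block diagonal part
\[
D_M=\sum_a\Pi_aM\Pi_a
\]
is conserved too. So is $|M|$, and solutions exist for all time.

\begin{lemma}\label{lem:level}
Let $\Sigma$ be the level set through $M$ of $\chi$, or of the pair
$(\chi,D)$, and let $U$ be an open neighbourhood of $\Sigma$. Then all
solutions starting sufficiently close to $M$ stay in $U$. If $\Sigma$ is
finite, then $M$ is Lyapunov stable.
\end{lemma}
\textbf{Proof.} Otherwise there are solutions $M_j$ and times $t_j$ with
$M_j(0)\to M$ and $M_j(t_j)\notin U$. The sequence $M_j(t_j)$ is bounded, and
any limit point lies in $\Sigma\setminus U$, which is empty. If $\Sigma$ is
finite, take for $U$ a union of small disjoint balls around its points. A
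solution cannot pass from one ball to another.\hfill$\Box$

\section{Level Sets and Mechanisms of Instability}\label{sec:tools}
We first show how much of $M$ can be recovered from $\chi_M$. We then
construct solutions which leave a stationary rotation.

\subsection{Splitting}

\begin{lemma}\label{lem:split}
\textbf{\emph{(Splitting Lemma)}}\\
Let $M\in\so(V)$ and $\chi_M=f_1\cdots f_r$, where each $f_j$ is a real
polynomial, monic in $\mu$, with $f_j(-z,-\mu)=\pm f_j(z,\mu)$. Assume that no
two of the $f_j$ have a common non-real zero. Then $V$ is an orthogonal sum of
subspaces $W_1,\ldots,W_r$, invariant under $J$ and $M$, such that the
restriction of $M$ to $W_j$ has polynomial $f_j$.
\end{lemma}

The factors may be reducible or have repeated components, and they may meet in
any way at real points and at infinity. The device of proving that a spectral
projection is constant comes from Kato's proof \cite[Ch.~II]{kat} of the
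Motzkin--Taussky theorem \cite{mt}.

\medskip\noindent\textbf{Proof of Lemma \ref{lem:split}.} Fix $j$ and put
$g=\chi_M/f_j$. The resultant $\rho(z)$ of $f_j$ and $g$ with respect to $\mu$
does not vanish off the real axis. Choose polynomials $u,v$ with
$uf_j+vg=\rho$ and set
\[
P(z)=\rho(z)^{-1}\,v(z,H(z))\,g(z,H(z)).
\]
By the Cayley--Hamilton theorem, for $\rho(z)\neq0$ this is the projection
onto $\ker f_j(z,H(z))$ along $\ker g(z,H(z))$. If moreover $z$ is real, then
$H(z)$ is Hermitian, so $P(z)$ is an orthogonal projection and $\|P(z)\|\le1$.
Thus the rational function $P$ has no poles on or off the real axis. It is a
polynomial which is bounded on $\fR$, hence a constant $P_j$.

The projections $P_j$ are mutually orthogonal and add up to the identity. They
commute with every $H(z)$, hence with $M$, $J^2$ and $J$. On the range of
$P_j$ the characteristic polynomial of $H(z)$ is $f_j(z,\cdot)$ for all but
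finitely many $z$, and so for all $z$.

Finally, for real $z$ we have $\overline{H(z)}=-H(-z)$. The complex conjugate
of $f_j(z,H(z))$ is therefore $\pm f_j(-z,H(-z))$. For generic real $z$ both
maps have the range of $P_j$ as kernel. So this range is the complexification
of a subspace $W_j\subset V$.\hfill$\Box$\medskip

The next lemma shows that $\chi$ recognizes rotations with a single frequency.
The estimate in its proof is a version of Sundman's inequality in higher
dimensions, compare Albouy \& Chenciner \cite{ac}.

\begin{lemma}\label{lem:freq}
\textbf{\emph{(Frequency Lemma)}}\\
If $\Omega^2=-\omega^2$ on all of $V$, with $\omega\ge0$, and
$\chi_{M'}=\chi_M$, then $\Omega'^2=-\omega^2$.
\end{lemma}
\textbf{Proof.} We first show that $\chi_M$ determines $E(M)=\ip M\Omega$, for
any $M$. For small real $s$ let $R(s)$ be the positive square root of
$J^2+isM$. Its eigenvalues are determined by $\chi_M$. Differentiation gives
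$RR_s+R_sR=iM$, so $R_s(0)=i\Omega$ and
\[
\frac{d}{ds}\tr R^3=\frac32\tr(iMR),\qquad
\frac{d^2}{ds^2}\Big|_{s=0}\tr R^3=\frac32E(M).
\]
The trace norm $\|M\|_1$, which is the sum of the absolute values of the roots
of $\chi_M(0,\cdot)$, is determined by $\chi_M$ as well.

If $\omega=0$, then $E(M')=0$ and $M'=0$. Otherwise $n$ is even and
$\Omega=\omega I$. Every orthogonal complex structure $I$ satisfies
$\ip{\Lambda I}I=2\tr J$. Hence
\[
E(M')=E(M)=2\omega^2\tr J,\qquad \|M'\|_1=\|M\|_1\ge\ip MI=2\omega\tr J .
\]
The normal form of the skew map $M'$ provides an orthogonal complex structure
$I'$ with $\ip{M'}{I'}=\|M'\|_1$. Then
\[
\ip{\Lambda(\Omega'-\omega I')}{\Omega'-\omega I'}
=E(M')-2\omega\|M'\|_1+2\omega^2\tr J\le0,
\]
so $\Omega'=\omega I'$.\hfill$\Box$

\subsection{Eigenvalues of the Linearization}
For a stationary rotation $M$ let $\chi_\omega$ be the polynomial of its
restriction to $V_\omega$, so that $\chi_M=\prod\chi_\omega$. For distinct
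moments, the link between singular points of the spectral curve and
instability is due to Izosimov \cite{iz2,iz3}. The following version holds for
all stationary rotations.

\begin{lemma}\label{lem:eig}
\textbf{\emph{(Eigenvalue Lemma)}}\\
Let $\omega_1\ne\omega_2$ be frequencies of a stationary rotation $M$. If
$\chi_{\omega_1}$ and $\chi_{\omega_2}$ have a common non-real zero, then $M$
is not spectrally stable.
\end{lemma}
\textbf{Proof.} Let $(z,\mu)$ be such a zero and write $H=H(z)$, $N=N(z)$.
These maps commute by (\ref{eq:lax}), and they and their adjoints preserve each
$V_{\omega_j}^\fC$. So there are nonzero $u_j,v_j\in V_{\omega_j}^\fC$ with
\[
Hu_j=\mu u_j,\quad Nu_j=\nu_ju_j,\qquad
H^*v_j=\bar\mu v_j,\quad N^*v_j=\bar\kappa_jv_j .
\]
By (\ref{eq:lax}) we have $\nu_j^2=\kappa_j^2=z\mu+\omega_j^2$. Also
$|u_j|^2\Im\nu_j=(Ju_j,u_j)\Im z$, and likewise for $\kappa_j$. Thus
$\Im\nu_j$ and $\Im\kappa_j$ are nonzero and have the same sign, which gives
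$\kappa_j=\nu_j$. The product
\[
(\nu_2-\nu_1)(\nu_2+\nu_1)=\omega_2^2-\omega_1^2
\]
is real and nonzero. If the first factor were real, so would be the second,
and hence $\nu_1$. Therefore $\nu_2-\nu_1$ is not real.

Differentiating the first identity of (\ref{eq:lax}) with respect to $M$ gives
\[
\mathcal LX=i[N,X]-i[H,\Lambda^{-1}X].
\]
The functional $\ell(X)=(Xu_1,v_2)$ on $\so(V)\otimes\fC$ is nonzero, because
the component of $X$ from $V_{\omega_1}^\fC$ to $V_{\omega_2}^\fC$ is
arbitrary. It satisfies $\ell(\mathcal LX)=i(\nu_2-\nu_1)\ell(X)$. Exchanging
the indices, we see that both $\pm i(\nu_2-\nu_1)$ are eigenvalues of
$\mathcal L$. One of them has positive real part.\hfill$\Box$

\subsection{Drift and Precession}
The remaining two mechanisms act slowly. Let $\mathcal I$ be the compact
manifold of orthogonal complex structures on an even dimensional space $V$. On
$\mathcal I$ consider the \emph{drift equation}
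\begin{equation}\label{eq:drift}
\frac{dI}{ds}=[IBI,B]=[I,BIB],\qquad B=J^{-1}.
\end{equation}
This vector field is tangent to $\mathcal I$ because $BIB$ is skew.

\begin{lemma}\label{lem:drift}
\textbf{\emph{(Drift Lemma)}}\\
Let $I(s)$ solve (\ref{eq:drift}), let $\omega>0$ and $s_0<s_1$. Then for
every $\varepsilon>0$ there is a solution of (\ref{eq:euler}) which starts
within $\varepsilon$ of $\omega\Lambda I(s_0)$ and later comes within
$\varepsilon$ of $\omega\Lambda I(s_1)$.
\end{lemma}
\textbf{Proof.} We may take $s_0=0$. The idea is to start from a stationary
rotation of a neighbouring body with the same first integrals. For $\delta>0$
put
\[
J_\delta=(J^2+\delta)^{1/2},\qquad \Lambda_\delta X=J_\delta X+XJ_\delta .
\]
Let $M(t)$ be the solution of (\ref{eq:euler}), for the original body, with
$M(0)=\omega\Lambda_\delta I(0)$. The polynomial of $M(t)$ with respect to
$J_\delta$ is $\chi_{M(t)}(z,\mu-\delta z)$, which does not depend on $t$.
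Lemma \ref{lem:freq}, applied to $J_\delta$, shows that
\[
M(t)=\omega\Lambda_\delta C(t)\quad\mbox{with } C(t)\in\mathcal I
\mbox{ for all } t.
\]
All error terms below are uniform on $\mathcal I$. From $J_\delta=J+\frac\delta2
B+O(\delta^2)$ and $\Lambda(BCB)=BC+CB$ we get
$\Omega=\omega(C+\frac\delta2BCB)+O(\delta^2)$. With $S=CBC$ it follows that
\[
\Omega^2=-\omega^2+\tfrac12\omega^2\delta\,(SB+BS)+O(\delta^2).
\]
Since $[J,SB+BS]=JSB-BSJ=\Lambda[S,B]$, equation (\ref{eq:euler}) becomes
\[
\dot C=\tfrac12\omega\delta\,\bigl([CBC,B]+O(\delta)\bigr).
\]
Rescale time by $s=\frac12\omega\delta t$. By Gronwall's inequality,
$C(2s_1/\omega\delta)\to I(s_1)$ as $\delta\to0$. As
$\Lambda_\delta\to\Lambda$, the lemma follows.\hfill$\Box$

\begin{example}{\rm\label{ex:drift}
The sphere (\ref{eq:sphere}) is a connected component of $\mathcal I$ for
$n=4$. If $B={\rm diag}(\beta_1,\ldots,\beta_4)$, then (\ref{eq:drift}) reads
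\begin{align*}
dx_1/ds&=(\beta_2-\beta_1)(\beta_4-\beta_3)\,x_2x_3,\\
dx_2/ds&=(\beta_3-\beta_1)(\beta_2-\beta_4)\,x_1x_3,\\
dx_3/ds&=(\beta_4-\beta_1)(\beta_3-\beta_2)\,x_1x_2 .
\end{align*}
For $\beta_1>\beta_3>\beta_2>\beta_4$ the last two coefficients are both
negative, so the point $(1,0,0)$ is a saddle.\hfill$\rhd$}
\end{example}

\begin{lemma}\label{lem:prec}
\textbf{\emph{(Precession Lemma)}}\\
If an oval block of a regular rotation shares a moment with another oval block
or with an axis, then the rotation is not Lyapunov stable.
\end{lemma}
\textbf{Proof.} By Remark \ref{rem:sub} we may assume that there are no other
blocks. Suppose first that both are oval. In a suitable orthonormal basis
$J={\rm diag}(\alpha,\alpha,\beta,\gamma)$ with $\beta,\gamma\neq\alpha$, and
the stationary rotation has $\Omega_{13}=\omega_1>0$ and
$\Omega_{24}=\omega_2>0$ as its only nonzero entries above the diagonal. In
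the coordinates
\[
p=\Omega_{13}+i\Omega_{23},\quad q=\Omega_{14}+i\Omega_{24},\quad
\eta=\Omega_{12},\quad r=\Omega_{34}
\]
equation (\ref{eq:euler}) is
\begin{align*}
(\alpha+\beta)\dot p&=(\beta-\alpha)(i\eta p+rq),&\dot\eta&=0,\\
(\alpha+\gamma)\dot q&=(\gamma-\alpha)(i\eta q-rp),&
(\beta+\gamma)\dot r&=(\gamma-\beta)\Re(p\bar q).
\end{align*}
Choose $w>0$ close to $\omega_2$ with $w\ne\omega_1$. Then
$p=\omega_1e^{i\sigma t}$, $q=iwe^{i\sigma t}$, with $\eta$ and $r$ constant,
is a solution provided that
\[
\omega_1\eta+wr=\sigma\omega_1\frac{\alpha+\beta}{\beta-\alpha},\qquad
w\eta+\omega_1r=\sigma w\frac{\alpha+\gamma}{\gamma-\alpha}.
\]
This linear system has a unique solution $(\eta,r)$, which tends to zero with
$\sigma$. For small $\sigma>0$ we obtain solutions which start arbitrarily
close to the stationary rotation and reach $p=-\omega_1$ at time $\pi/\sigma$.

If the second block is an axis, omit the fourth basis vector together with $q$
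and $r$, and take $\eta=\sigma(\alpha+\beta)/(\beta-\alpha)$.\hfill$\Box$

\section{Stability Criteria and Examples}\label{sec:main}

\subsection{Spectral Stability}

\begin{theorem}\label{the:lin}
\textbf{\emph{(Linearization Theorem)}}\\
For any stationary rotation $M$ of any body the following are equivalent:
\begin{itemize}\itemsep 0pt
\item[a)] $M$ is spectrally stable;
\item[b)] no two polynomials $\chi_\omega$ of different frequencies have a
common non-real zero;
\item[c)] $M$ is weakly stable.
\end{itemize}
\end{theorem}

\begin{example}{\rm
Suppose that the intervals spanned by the moments on the different spaces
$V_\omega$ are pairwise disjoint. If $u$ is a unit vector with $H(z)u=\mu u$
and $z\notin\fR$, then $\Im\mu/\Im z=(J^2u,u)$. So b) holds, whatever the
complex structures $I_\omega$ are. If in addition the moments are distinct,
then $K\cdot\Omega^2=\{\Omega^2\}$, and $\Omega^2$ itself is stable. This
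includes exotic rotations, although none of these is Lyapunov stable.
\hfill$\rhd$}
\end{example}

\noindent\textbf{Proof of Theorem \ref{the:lin}.} Lemma \ref{lem:eig} shows
that a) implies b).

Assume b) and let $\chi_{M'}=\chi_M$. Lemma \ref{lem:split}, applied to $M'$
and the factors $\chi_\omega$, gives an orthogonal sum $V=\bigoplus W_\omega$
invariant under $J$ and $M'$. The homogeneous part of top degree of
$\chi_\omega$ shows that $J$ has the same eigenvalues on $W_\omega$ as on
$V_\omega$, with the same multiplicities. Hence there is $k\in K$ with
$kV_\omega=W_\omega$ for all $\omega$. Apply Lemma \ref{lem:freq} on each
$V_\omega$ to $M$ and $k^{-1}M'k$. This gives $\Omega'^2=k\Omega^2k^{-1}$. So
$\Omega'^2\in K\cdot\Omega^2$ on the whole level set of $\chi$, and c) follows
from Lemma \ref{lem:level}.

Assume c) and suppose that a) fails. By the unstable manifold theorem
\cite[Ch.~IX]{har}, an eigenvalue with positive real part yields a
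non-constant solution $M'(t)$ which tends to $M$ as $t\to-\infty$. Applying c)
to the initial values $M'(-T)$ with $T\to\infty$, we find $\Omega'(0)^2\in
K\cdot\Omega^2$. Then $\Omega'(0)^2$ commutes with $J$ and $M'(t)$ is
constant, a contradiction.\hfill$\Box$

\subsection{Lyapunov Stability}
For $a\le c\le d\le b$ with $a<b$ define the threshold
\begin{equation}\label{eq:theta}
\theta=\frac{\sqrt{(d^2-a^2)(b^2-c^2)}+\sqrt{(c^2-a^2)(b^2-d^2)}}{(b-a)(c+d)} .
\end{equation}
We consider three conditions on a regular rotation. Each is to hold for every
ordered pair of different blocks, of types $(a,b;\omega_1)$ and
$(c,d;\omega_2)$.
\begin{itemize}\itemsep 0pt
\item[(S1)] It is not the case that $a<c<b<d$.
\item[(S2)] If $[c,d]$ is a proper subset of $[a,b]$, then
$\omega_2\ge\theta\,\omega_1$.
\item[(S3)] If the first block is oval and the second is oval or an axis, then
$\{a,b\}\cap\{c,d\}=\emptyset$.
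\end{itemize}
The list of block types can be read off from the factorization of $\chi_M$.
Hence these conditions do not depend on the choice of blocks.

\begin{theorem}\label{the:stab}
\textbf{\emph{(Stability Theorem)}}\\
Let $J$ be any positive definite mass tensor.
\begin{itemize}\itemsep 0pt
\item[a)] A regular rotation is orbitally stable if and only if (S1) and (S2)
hold.
\item[b)] A stationary rotation is Lyapunov stable if and only if it is
regular and (S1), (S2) and (S3) hold.
\end{itemize}
\end{theorem}

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|c|c|}\hline
\mbox{second block}&\mbox{position}&\mbox{orbitally stable}&
\mbox{Lyapunov stable}\\\hline
\mbox{axis}&c\notin[a,b]&\mbox{yes}&\mbox{yes}\\
&c\in\{a,b\}&\mbox{yes}&\mbox{no}\\
&a<c<b&\mbox{no}&\mbox{no}\\\hline
\mbox{round}&c\le a\mbox{ or }c\ge b&\mbox{yes}&\mbox{yes}\\
&a<c<b&\omega_2\ge\theta\omega_1&\omega_2\ge\theta\omega_1\\\hline
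\mbox{oval}&b<c&\mbox{yes}&\mbox{yes}\\
&b=c\mbox{ or }[c,d]=[a,b]&\mbox{yes}&\mbox{no}\\
&a<c<b<d&\mbox{no}&\mbox{no}\\
&a<c<d<b&\omega_2\ge\theta\omega_1&\omega_2\ge\theta\omega_1\\
&a=c<d<b\mbox{ or }a<c<d=b&\omega_2\ge\theta\omega_1&\mbox{no}\\\hline
\end{array}
\]
\caption{\textit{Stability of the sum of an oval block $(a,b;\omega_1)$ and a
block $(c,d;\omega_2)$, up to exchanging two oval blocks. A pair without an
oval block is always Lyapunov stable.}\label{tab:pairs}}
\end{table}

\begin{remarks}{\rm\label{rem:cases}
The possibilities for two blocks are listed in Table \ref{tab:pairs}.
\begin{enumerate}\itemsep 0pt
\item A regular rotation is Lyapunov stable exactly when every pair of its
blocks is. The problem in dimension $n$ thus reduces to dimension at most
four.
\item We always have $\theta\le1$. Indeed, the first radicand in
(\ref{eq:theta}) is the product of $(d-a)(b+c)$ and $(d+a)(b-c)$, whose
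arithmetic mean is $bd-ac$. In the same way the second root is at most
$bc-ad$. These bounds add up to $(b-a)(c+d)$.
\item Let $n=4$ and let the moments be $a,c,c,b$ with $a<c<b$. The rotation in
the oval plane $(a,b)$ alone is exponentially unstable. It becomes Lyapunov
stable exactly when the round plane spins with
\[
\frac{\omega_2}{\omega_1}\ge\frac{\sqrt{(c^2-a^2)(b^2-c^2)}}{c\,(b-a)} .
\]
If instead $c=a$, the rotation in the oval plane alone is unstable by
precession, and every nonzero spin of the round plane stabilizes it.
\hfill$\rhd$
\end{enumerate}}
\end{remarks}

\noindent\textbf{Proof of Theorem \ref{the:stab}.}
\begin{enumerate}
\item \underline{(S1) and (S2) imply orbital stability.} Write
$\chi_M=\prod_\tau\chi_\tau^{n_\tau}$, where $\tau$ runs over the different
block types, $\chi_\tau$ is the polynomial in Table \ref{tab:blocks}, and
$n_\tau$ is the number of blocks of type $\tau$. By Lemma \ref{lem:conic} no
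two $\chi_\tau$ have a common non-real zero.

Let $\chi_{M'}=\chi_M$. Lemma \ref{lem:split} gives an orthogonal sum
$V=\bigoplus W_\tau$, invariant under $J$ and $M'$, with polynomials
$\chi_\tau^{n_\tau}$. For real $z$ the map $zJ^2+iM'$ is Hermitian and so
semi-simple. Therefore
\[
\chi_\tau(z,zJ^2+iM')=0\quad\mbox{on }W_\tau^\fC .
\]
For an axis type this says that $J=a$ and $M'=0$ on $W_\tau$. For a plane type
$(a,b;\omega)$, the coefficients of the powers of $z$ give
\[
(J^2-a^2)(J^2-b^2)=0,\quad (J^2-a^2)M'+M'(J^2-b^2)=0,\quad M'^2=-m^2 .
\]
Thus $M'/m$ is an orthogonal complex structure on $W_\tau$. If $a=b$, then
$J=a$ there. If $a<b$, the middle identity shows that $M'$ exchanges the two
eigenspaces of $J$. In all cases $W_\tau$ is a sum of $n_\tau$ blocks of type
$\tau$. So $M'$ has the same blocks as $M$, which means $M'\in K\cdot M$.
Lemma \ref{lem:level} now gives orbital stability.

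\item \underline{Adding (S3) gives Lyapunov stability.} Let
$\chi_{M'}=\chi_M$ and $D_{M'}=D_M$. By step 1 we have $M'=kMk^{-1}$ with
$k\in K$, and then $k$ commutes with $D_M$. Now $D_M$ is the sum of the round
blocks of $M$, and $M-D_M$ is the sum of the oval blocks.

Let $e$ be a unit eigenvector of $J$ in an oval block, with $Je=ae$. By (S3)
the space $\ker(J-a)\cap\ker D_M$ is the line $\fR e$. This line is preserved
by $k$, so $ke=\pm e$. Hence $M'$ differs from $M$ at most in the signs of the
oval blocks. The level set of $(\chi,D)$ is finite, and Lemma \ref{lem:level}
applies.

\item \underline{Orbital stability implies (S1) and (S2).} Suppose that two
blocks violate one of these conditions. By Lemma \ref{lem:conic} their
polynomials have a common non-real zero. If $\omega_1\ne\omega_2$, then $M$ is
not even weakly stable, by Theorem \ref{the:lin}.

If $\omega_1=\omega_2=\omega$, then the pair satisfies (S2) because
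$\theta\le1$, see Remarks \ref{rem:cases}. So $a<c<b<d$. On the sum of the two
planes we are at the saddle of Example \ref{ex:drift}, with $B={\rm
diag}(1/a,1/b,1/c,1/d)$. Take a solution $I(s)$ of the drift equation which
tends to the saddle as $s\to-\infty$ and has $x_1(0)^2<1$. Let $M_*$ equal
$\omega\Lambda I(0)$ on the two planes and $M$ on their complement. By Lemma
\ref{lem:drift} and Remark \ref{rem:sub}, there are solutions starting
arbitrarily close to $M$ which come arbitrarily close to $M_*$. But the
$K$-invariant function $|\Pi_aM\Pi_b|^2$ is smaller at $M_*$ than at $M$, by
$(a+b)^2\omega^2(1-x_1(0)^2)$. So $M_*\notin K\cdot M$, and $M$ is not
orbitally stable.

\item \underline{Lyapunov stability implies all the conditions.} Suppose that
$M$ is exotic. By Lemma \ref{lem:exotic} some $I_\omega$ is not an equilibrium
of the drift equation on $V_\omega$. Lemma \ref{lem:drift} and Remark
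\ref{rem:sub} then give solutions which start arbitrarily close to $M$ and
come arbitrarily close to one and the same point $M_*\ne M$. So a Lyapunov
stable rotation is regular. It satisfies (S1) and (S2) by step 3, and (S3) by
Lemma \ref{lem:prec}.\hfill$\Box$
\end{enumerate}

\section{Generalizations}\label{sec:gens}
Steps 1 and 2 of the last proof use no property of equation (\ref{eq:euler})
other than the conservation of $\chi$ and $D$. A regular rotation satisfying
(S1), (S2) and (S3) is therefore a Lyapunov stable equilibrium of every
continuous flow on $\so(V)$ with these first integrals.

Our results decide Lyapunov, weak and spectral stability for every stationary
rotation. The intermediate notion of orbital stability is decided for regular
rotations only, and Theorem \ref{the:stab}\,b) does not carry over to it.

\begin{example}{\rm
Suppose that the body has exactly two different moments $a$ and $b$. Then
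$\Omega=M/(a+b)+Z$, where $Z$ lies in the Lie algebra of $K$ and depends only
on $D_M$. Equation (\ref{eq:euler}) becomes $\dot M=[M,Z]$ with $Z$ constant,
so each solution stays on its $K$-orbit. Every stationary rotation is then
orbitally stable. If both moments are multiple, some of these rotations are
exotic, for instance the generic ones in Example \ref{ex:iso}.\hfill$\rhd$}
\end{example}

We leave open the classification of orbitally stable exotic rotations for
general symmetric bodies.

\appendix
\section{Common Zeros of Two Blocks}\label{sec:app}
Here we translate the reality of intersections into conditions (S1) and (S2).
The quadratics in the proof are, up to scaling, the parabolas of \cite{iz2}.

\begin{lemma}\label{lem:conic}
The polynomials of two blocks of different types have a common non-real zero
if and only if the blocks, in one of the two orders, violate (S1) or (S2).
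\end{lemma}
\textbf{Proof.} If neither block is oval, both conditions hold trivially. The
two zero sets are then unions of real lines with no line in common, so they
meet in real points only.

Otherwise label the types $(a,b;\omega_1)$ and $(c,d;\omega_2)$ so that
$b-a\ge d-c$. Then the first block is oval. Let $m_1>0$ and $m_2\ge0$ be the
momenta, and put
\[
q_1(x)=(x-a^2)(x-b^2),\qquad q_2(x)=(x-c^2)(x-d^2),\qquad
\rho=m_2^2/m_1^2 .
\]
For $z\ne0$ and $x=\mu/z$, the common zeros are given by $z^2q_j(x)=m_j^2$,
$j=1,2$. They correspond to the roots $x$ of $g=q_2-\rho q_1$ with
$q_1(x)\ne0$. Here $g\not\equiv0$, because the types differ. If $z$ is real,
then so are $\mu$ and $x$. Hence a non-real common zero exists if and only if
$g$ has a root which is non-real or lies in $(a^2,b^2)$.

Substitute $x=(a^2+b^2y)/(1+y)$, which maps $(0,\infty)$ onto $(a^2,b^2)$.
Then $(1+y)^2g=g_0+g_1y+g_2y^2$, where
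\begin{gather*}
g_0=q_2(a^2),\qquad g_2=q_2(b^2),\qquad g_1=\rho(b^2-a^2)^2-u-v,\\
u=(d^2-a^2)(b^2-c^2),\qquad v=(c^2-a^2)(b^2-d^2),\qquad uv=g_0g_2 .
\end{gather*}
All common zeros are real if and only if all roots $y$ lie in $(-\infty,0]$.
This holds if and only if no two of the $g_j$ have opposite signs and
$g_1^2\ge4g_0g_2$. With our labelling there are four cases.
\begin{enumerate}\itemsep 0pt
\item $b\le c$ or $d\le a$. Then $g_0,g_2\ge0$ and $u,v\le0$, so
$g_1\ge|u|+|v|\ge2\sqrt{g_0g_2}$. All common zeros are real, and (S1) and (S2)
hold.
\item $[c,d]=[a,b]$. Then $g_0=g_2=0$. Again all common zeros are real, and
both conditions hold.
\item $a<c<b<d$ or $c<a<d<b$. Then $g_0g_2<0$. There is a non-real common
zero, and (S1) fails.
\item $[c,d]$ is a proper subset of $[a,b]$. Then (S1) holds and $u,v\ge0$.
The numbers $g_0,g_2$ are non-negative and not both zero. So all common zeros
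are real if and only if $g_1\ge2\sqrt{uv}$, that is
\[
(b^2-a^2)\,m_2\ge(\sqrt u+\sqrt v)\,m_1 .
\]
Since $m_1=(a+b)\omega_1$ and $m_2=(c+d)\omega_2$, this is the inequality
$\omega_2\ge\theta\omega_1$ of (S2).\hfill$\Box$
\end{enumerate}

\end{document}
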